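\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\piet}{\pi_1^{\mathrm{et}}}
\newcommand{\pietgeo}{\pi_1^{\mathrm{et},\mathrm{geom}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}

\title{A Counting Proof of Finiteness for\\ \'{E}tale Fundamental Groups of N\'{e}ron Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of Lu's theorem that the N\'{e}ron model of an abelian variety over a number field has finite geometric \'{e}tale fundamental group. We bound the degree of a cover by counting small sections of line bundles on it, using Cauchy's inequality and the pigeonhole principle. The earlier proofs rely either on the Northcott property of the Faltings height, or on class field theory and the Riemann hypothesis for abelian varieties over finite fields. The only number theory used here is that a nonzero algebraic integer has a conjugate of absolute value at least $1$.
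\end{abstract}

\tableofcontents

\section{Introduction}

Fix a number field $K$ of degree $d$ and an abelian variety $A/K$ of dimension $g \geq 1$, and write $\cA$ for the N\'{e}ron model of $A$ over the ring of integers $\OK$. The geometric \'{e}tale fundamental group of $\cA$ is
\[
\pietgeo(\cA) = \ker\bigl(\piet(\cA) \rightarrow \piet(\Spec \OK)\bigr).
\]
The purpose of this paper is to give a short and elementary proof of the following theorem of Lu.

\begin{thm}[{\cite[Theorem 1.1]{Lu}}]\label{thm: main}
For every $K$ and every $A/K$, the group $\pietgeo(\cA)$ is finite.
\end{thm}

Our strategy is to count one set in two ways. Take a connected finite \'{e}tale cover $\cY \rightarrow \cA$ of degree $m$ to which the zero section lifts; the theorem amounts to a bound on $m$. Through the complex uniformizations of $A$, sections over $\cY$ of the powers of a fixed line bundle become entire functions on $\CC^g$. Because the cover is \'{e}tale, the leading Taylor coefficients of these functions are algebraic integers. Together with Cauchy's inequality, this leaves room for only $2^{O(D^{g+1})}$ sections of size $2^{O(D)}$, where the constants do not depend on the cover. On the other hand, for large $D$ we can write down $2^{mD^{g+1}}$ such sections. Hence $m$ is bounded.

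We know of two earlier proofs of Theorem \ref{thm: main}. Lu \cite{Lu} shows that $\cY$ is the N\'{e}ron model of an abelian variety whose Faltings height is $h(A) - \frac{1}{2}\log m$. He then bounds this height from below, using semistable reduction, Zarhin's trick, and Faltings's finiteness theorem for abelian varieties of bounded height. Steklov \cite[Theorem A]{Steklov} recovers the theorem from a more general result on normal arithmetic schemes. In the case of $\cA$, his argument presents $\pietgeo(\cA)$ as an everywhere unramified quotient of the adelic Tate module. The determinant characters of its subquotients have bounded order by class field theory, and he compares this with Weil's theorem on the absolute values of Frobenius eigenvalues at two primes of good reduction \cite[Proposition 2.2]{Steklov}. Before these papers, the case $K = \mathbb{Q}$ followed from work of Katz and Lang \cite{KL}, and elliptic curves had been treated by Bost and Charles \cite[Chapter 9]{BC}; see the discussion in \cite[\S 1]{Lu}.

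The proof below uses no heights, Galois representations, class field theory, or reduction modulo primes, and it does not need a group law on $\cY$. Apart from basic scheme theory and complex analysis, it uses two classical facts: a complex abelian variety has an exponential map, and every holomorphic line bundle on $\CC^g$ is trivial \cite[\S\S 1--2]{Mumford}.

The method is borrowed from the theory of arithmetic algebraization. The idea of playing integrality along a section against a complex uniformization appears in the work of D.~and G.~Chudnovsky \cite{CC}, Andr\'{e} \cite{Andre}, and Bost \cite{Bost}. Its use to bound fundamental groups is due to Bost and Charles \cite{BC}, who adapt an argument of Nori \cite{Nori} to arithmetic surfaces by means of Arakelov intersection theory. Their work is the closest in spirit to this paper. Our count is a crude version, in $g$ variables, of the box principle of Perelli and Zannier \cite{PZ}, which Calegari, Dimitrov, and Tang use to prove arithmetic holonomy bounds \cite[Appendix B]{CDT}. A very similar count in one variable appears in Litt's exposition \cite{Litt}, and the estimate behind Lemma \ref{lem: few small sections} is the classical entropy bound for bounded holomorphic functions \cite{KT}. What we add is the observation that this count, applied to leading terms of sections of a line bundle, proves Theorem \ref{thm: main} directly in every dimension and over every number field.

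The paper has two further sections. In Section \ref{sec: prelims}, we reduce the theorem to a bound on degrees of covers, attach entire functions to sections, and bound the number of small sections from above. In Section \ref{sec: proof}, we bound it from below and deduce the theorem.

\section{Finite \'{E}tale Covers and Entire Functions}\label{sec: prelims}

All that we use about $\cA$ is that it is smooth, separated, and of finite type over $\OK$, that its generic fiber is $A$, and that the origin of $A$ extends to a section $e: \Spec \OK \rightarrow \cA$. In particular, $\cA$ is regular and integral.

\subsection{Pointed Covers}

We first translate the theorem into a statement about covers.

\begin{defn}
A \textbf{pointed cover} of $\cA$ is a connected finite \'{e}tale cover $\phi: \cY \rightarrow \cA$ together with a section $e': \Spec \OK \rightarrow \cY$ such that $\phi \circ e' = e$.
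\end{defn}

Such a $\cY$ is again smooth, separated, and of finite type over $\OK$. Being regular and connected, it is integral.

\begin{lemma}\label{lem: reduction}
If every pointed cover of $\cA$ has degree at most $M$, then $|\pietgeo(\cA)| \leq M$.
\end{lemma}

\begin{proof}
Choose the basepoint on the section $e$, and put $\Pi = \piet(\cA)$ and $\Gamma = e_*\piet(\Spec \OK)$, so that $\Pi = \pietgeo(\cA) \rtimes \Gamma$. For an open normal subgroup $U \subset \Pi$, the finite transitive $\Pi$-set $\Pi/U\Gamma$ has a point fixed by $\Gamma$. It therefore corresponds to a pointed cover, and has at most $M$ elements. Since $\Gamma$ is closed, it is the intersection of the groups $U\Gamma$. So any finite subset of $\pietgeo(\cA)$ injects into $\Pi/U\Gamma$ once $U$ is small enough.
\end{proof}

\subsection{Sections as Entire Functions}\label{subsec: setup}

We now make three choices, none of which involves a cover.

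\begin{enumerate}
\item Choose a line bundle $\cL$ on $\cA$ whose restriction $L$ to $A$ is very ample. For example, the closure in $\cA$ of a very ample divisor on $A$ is a Cartier divisor, because $\cA$ is regular.

\item The $\OK$-modules $e^*\cL$ and $\omega = e^*\Omega^1_{\cA/\OK}$ are finitely generated and projective, of ranks $1$ and $g$. Choose $K$-bases $\lambda$ of $e^*\cL \otimes K$ and $z_1, \ldots, z_g$ of $\omega \otimes K$ such that
\begin{equation}\label{eq: bases}
e^*\cL \subset \OK \lambda, \qquad \omega \subset \OK z_1 + \cdots + \OK z_g.
\end{equation}
Any bases will do after division by a suitable positive integer.

\item For each of the $d$ embeddings $\sigma: K \rightarrow \CC$, the $z_i$ are linear coordinates on the tangent space of $A_\sigma(\CC)$ at the origin. They identify this space with $\CC^g$, and we let $u_\sigma: \CC^g \rightarrow A_\sigma(\CC)$ be the exponential map. The holomorphic line bundle $u_\sigma^*L$ is trivial. Choose a nowhere vanishing holomorphic section $\tau_\sigma$ of it, scaled so that $\tau_\sigma(0) = \lambda$.
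\end{enumerate}

Now let $\phi: \cY \rightarrow \cA$ be a pointed cover with generic fiber $Y$, and for $n \geq 0$ put
\[
V_n(\cY) = H^0(\cY, \phi^*\cL^{\otimes n}).
\]
As $Y_\sigma(\CC) \rightarrow A_\sigma(\CC)$ is a covering space and $\CC^g$ is simply connected, $u_\sigma$ has a unique holomorphic lift $\tilde{u}_\sigma: \CC^g \rightarrow Y_\sigma(\CC)$ sending $0$ to the point given by $e'$. For $s \in V_n(\cY)$, define entire functions $s_\sigma$ on $\CC^g$ and a real number $\|s\|$ by
\[
\tilde{u}_\sigma^* s = s_\sigma \, \tau_\sigma^{\otimes n}, \qquad
\|s\| = \max_\sigma \ \max_{|z_1|, \ldots, |z_g| \leq 2} |s_\sigma(z)|.
\]
The map $s \mapsto s_\sigma$ respects sums and products, so $\|\cdot\|$ is subadditive and submultiplicative. These definitions apply in particular to the trivial cover $\cA$. Since $\phi \circ \tilde{u}_\sigma = u_\sigma$, we have
\begin{equation}\label{eq: pullback}
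\|\phi^*x\| = \|x\| \quad \text{for all } x \in V_n(\cA).
\end{equation}

The next lemma contains all of the arithmetic in the proof.

\begin{lemma}\label{lem: large coefficient}
Let $\cY$ be a pointed cover, and let $s \in V_n(\cY)$ be nonzero. Then for some $\sigma$, some Taylor coefficient of $s_\sigma$ at $0$ has absolute value at least $1$.
\end{lemma}

\begin{proof}
Let $\cJ$ be the ideal sheaf of the section $e'$. Since $\phi$ is \'{e}tale, pullback of differentials identifies $\omega$ with $e'^*\Omega^1_{\cY/\OK} = \cJ/\cJ^2$. Since $\cY$ is smooth over $\OK$, it follows that $\cJ^k/\cJ^{k+1} = \Sym^k \omega$ for all $k \geq 0$.

As $\cY$ is integral and Noetherian, Krull's intersection theorem shows that there is a largest $k$ for which $s$ is a section of $\cJ^k \phi^*\cL^{\otimes n}$. The class of $s$ modulo $\cJ^{k+1}$ is a nonzero element of the projective $\OK$-module $\Sym^k \omega \otimes (e^*\cL)^{\otimes n}$. This module embeds in its tensor product with $K$. By \eqref{eq: bases}, the class of $s$ is therefore $P(z)\lambda^{\otimes n}$ for a nonzero homogeneous polynomial $P \in \OK[z_1, \ldots, z_g]$ of degree $k$.

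The differential of $u_\sigma$ at $0$ is the identity and $\tau_\sigma(0) = \lambda$, so
\[
s_\sigma(z) = P^\sigma(z) + (\text{terms of degree greater than } k),
\]
where $P^\sigma$ is obtained by applying $\sigma$ to the coefficients of $P$. Let $a \in \OK$ be a nonzero coefficient of $P$. Then $\prod_\sigma \sigma(a)$ is a nonzero integer, so $|\sigma(a)| \geq 1$ for some $\sigma$.
\end{proof}

This gives an upper bound for the number of small sections which depends neither on the cover nor on $n$.

\begin{lemma}\label{lem: few small sections}
Let $\cY$ be a pointed cover, and let $n, T \geq 0$ be integers. Then at most $2^{2d(T+2)^{g+1}}$ sections $s \in V_n(\cY)$ satisfy $\|s\| \leq 2^T$.
\end{lemma}

\begin{proof}
For such an $s$, write $s_\sigma = \sum_\alpha a_{\sigma, \alpha}(s) z^\alpha$, and put $|\alpha| = \alpha_1 + \cdots + \alpha_g$. Cauchy's inequality gives
\[
|a_{\sigma, \alpha}(s)| \leq 2^{T - |\alpha|}.
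\]
Divide the square $[-2^T, 2^T]^2 \subset \CC$ into $2^{2(T+2)}$ boxes of side $1/2$. There are at most $d(T+2)^g$ pairs $(\sigma, \alpha)$ with $|\alpha| \leq T + 1$. For each of them, record a box containing $a_{\sigma, \alpha}(s)$. There are at most $2^{2d(T+2)^{g+1}}$ possible records.

Suppose that $s$ and $s'$ have the same record. Then $|a_{\sigma, \alpha}(s) - a_{\sigma, \alpha}(s')| < 1$ for all $\sigma$ and $\alpha$: if $|\alpha| \leq T+1$ the two coefficients lie in the same box, and otherwise both have absolute value at most $1/4$. Lemma \ref{lem: large coefficient}, applied to $s - s'$, shows that $s = s'$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: proof}

It remains to show that a cover of large degree has many small sections.

Since $L$ is very ample, it has nonzero global sections $x_0, \ldots, x_g$ whose ratios $t_i = x_i/x_0 \in K(A)$, for $1 \leq i \leq g$, are algebraically independent over $K$. After multiplying the $x_i$ by a positive integer, we may assume that they lie in $V_1(\cA)$. Fix an integer $b \geq 0$ such that $\|x_i\| \leq 2^b$ for all $i$. Note that $b$ has been chosen before any cover.

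Now let $\phi: \cY \rightarrow \cA$ be a pointed cover of degree $m$, with generic fiber $Y$. The vector bundle $\phi_*\mathcal{O}_Y \otimes L^{\otimes r}$ on $A$ has rank $m$, and it is globally generated for some $r \geq 0$ because $L$ is ample. Its space of global sections is $H^0(Y, \phi^*L^{\otimes r}) = V_r(\cY) \otimes \mathbb{Q}$. Hence there are $y_1, \ldots, y_m \in V_r(\cY)$ which are linearly independent over $K(A)$ at the generic point. We also write $x_i$ for $\phi^*x_i$, which by \eqref{eq: pullback} still satisfies $\|x_i\| \leq 2^b$.

For an integer $D \geq 1$, consider the sections
\[
s = \sum_{j=1}^{m} \ \sum_{\alpha \in \{0, \ldots, D-1\}^g} c_{j, \alpha} \, x_0^{gD - |\alpha|} x_1^{\alpha_1} \cdots x_g^{\alpha_g} \, y_j \ \in \ V_{gD + r}(\cY),
\]
where each of the $mD^g$ coefficients $c_{j, \alpha}$ ranges over $\{0, 1, \ldots, 2^D - 1\}$. At the generic point we have $s = x_0^{gD} \sum_j \bigl(\sum_\alpha c_{j, \alpha} t^\alpha\bigr) y_j$. By the linear independence of the $y_j$ and the algebraic independence of the $t_i$, the section $s$ determines its coefficients. We have thus written down $2^{mD^{g+1}}$ distinct sections.

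With the cover fixed and $D$ sufficiently large, all of these sections satisfy
\[
\|s\| \ \leq \ mD^g \cdot 2^D \cdot 2^{gbD} \cdot \max_j \|y_j\| \ \leq \ 2^{(gb+2)D}.
\]
Lemma \ref{lem: few small sections}, with $T = (gb+2)D$, now gives
\[
mD^{g+1} \leq 2d\bigl((gb+2)D + 2\bigr)^{g+1}.
\]
Dividing by $D^{g+1}$ and letting $D \rightarrow \infty$, we obtain $m \leq 2d(gb+2)^{g+1}$. This holds for every pointed cover, so Lemma \ref{lem: reduction} yields
\[
|\pietgeo(\cA)| \leq 2d(gb+2)^{g+1}.
\]
This proves Theorem \ref{thm: main}. \qed

\begin{rmk}
We never used the N\'{e}ron mapping property, and the group law on $A$ served only to produce the maps $u_\sigma$. Let $\mathcal{X}$ be an integral, smooth, separated $\OK$-scheme of finite type with a section $e$, whose generic fiber $X$ is quasi-projective of dimension $g$. Suppose that for each $\sigma$ there is a holomorphic map $\CC^g \rightarrow X_\sigma(\CC)$ which sends $0$ to $e$ and has invertible differential at $0$. After a linear change of variables, these maps can serve as the $u_\sigma$, and the same proof shows that $\pietgeo(\mathcal{X})$ is finite.
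\end{rmk}

\end{document}
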